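\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\title{Lattice packings of matrix balls:\\ superpolynomial gains through symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the Minkowski--Hlawka bound by a superpolynomial factor for the unit balls of the Schatten $p$-norms on real or complex square matrices, for every $p>4$. In real dimension $n$, the gain is $\exp(c(\log n)^d)$ whenever $p>2d$, and it is $\exp(c\sqrt n)$ for the operator norm. We also obtain a superpolynomial gain for a unitarily invariant convex body that fills a $1-o(1)$ fraction of the Euclidean ball. The bound for the Euclidean ball itself is not improved.

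The lattices are invariant under groups of sign changes of superpolynomial order. Such groups are far from acting freely. We control the degenerate vectors by combining a mean value theorem with entropy inequalities for the coordinate sections of the lattice and of the body.
\end{abstract}

\tableofcontents

\section*{Introduction}

For an origin-symmetric convex body $K\subset\R^n$, put
\[
c(K)=\sup\left\{\frac{\vol K}{\covol L}\ \middle|\ L\subset \R^n \text{ is a lattice and } L\cap K=\{0\}\right\}.
\]
If $L\cap K=\{0\}$, then the translates of $\frac12K$ by $L$ are disjoint. Thus the optimal density of a lattice packing of $K$ is $2^{-n}c(K)$. The Minkowski--Hlawka theorem gives $c(K)\ge1$, and a central question in the geometry of numbers is how much larger $c(K)$ can be. Table~\ref{tab} lists some bounds from the literature.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|l|}
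\hline
Body & Order of lower bound & Reference\\
\hline
any symmetric convex body & $1$ & Minkowski, Hlawka \cite{Hl}\\
any symmetric convex body & $n$ & Schmidt \cite{Sch}\\
Euclidean ball, infinitely many $n$ & $n\log\log n$ & Venkatesh \cite{V}; see also \cite{G}\\
Euclidean ball & $n^2$ & Klartag \cite{Kl}\\
Euclidean ball & $n^2\log\log n$ & \cite{AGZ} (infinitely many $n$), \cite{GGS}\\
$\ell_p$-ball, $p>2$ & $e^{c_pn}$ & \cite{RS}, \cite{EOR}\\
\hline
\end{tabular}
\caption{Lower bounds on $c(K)$ in large dimensions.}\label{tab}
\end{table}

Venkatesh averages over lattices invariant under a finite group $G$ that acts freely on the nonzero vectors. Lattice points then enter the ball $\#G$ at a time, which gains a factor $\#G$. Gargava \cite{G} extended this to all finite subgroups of division algebras over $\mathbb Q$. He also observed that Amitsur's classification limits the gain to $O(n\log\log n)$. This raises the question of what much larger groups can achieve.

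The exponential gain in the last row of the table has a different origin. It uses the fact that the $p$-th power of the norm is a sum over coordinates, or over blocks of bounded size. That structure is absent for the noncommutative $\ell_p$-balls, and for them we know of no bound in the literature better than Schmidt's.

Let $\K$ be $\R$ or $\mathbb C$, let $\beta=\dim_\R\K$, and identify $M_m(\K)$ with $\R^n$, where $n=\beta m^2$. The Schatten norm $\|X\|_p$ is the $\ell_p$-norm of the singular values of $X$, and we write $B_p^m$ for its unit ball. Thus $B_2^m$ is the Euclidean ball and $B_\infty^m$ is the ball of the operator norm. Our main result is the following.

\begin{theorem}\label{th:schatten}
Let $d\ge2$ be an integer and let $2d<p<\infty$. There is $a=a(p,d)>0$ such that for all sufficiently large $m$,
\[
c(B_p^m)\ge\exp\bigl(a(\log n)^d\bigr).
\]
In particular, for every $p>4$, $c(B_p^m)$ grows faster than any power of the dimension.
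\end{theorem}

For the operator norm the gain is exponential in $\sqrt n$.

\begin{theorem}\label{th:operator}
We have $c(B_\infty^m)\ge 2^{\,m-O(\log^2m)}$.
\end{theorem}

We fall short of such a result for the Euclidean ball, for a reason given in Remark~\ref{re:limit}. The method does succeed after a negligible part of that ball is removed, namely the matrices of atypically large operator norm.

\begin{theorem}\label{th:truncated}
There is a sequence $\varepsilon_m\to0$ such that the convex bodies
\[
T_m=\bigl\{X\in M_m(\K)\ \big|\ \|X\|_2\le1,\ \|X\|_\infty\le(2+\varepsilon_m)/\sqrt m\bigr\}
\]
satisfy $\vol T_m=(1-o(1))\vol B_2^m$, and such that for every $A$ we have $c(T_m)\ge\exp((\log n)^A)$ when $m$ is sufficiently large.
\end{theorem}

Our groups act by changing the signs of columns. A matrix with no zero column has a free orbit, so Venkatesh's argument applies to it. The remaining matrices lie in coordinate subspaces, and every such section of the lattice must be made sparse. This way of separating vectors by their support comes from Gargava, Gr\"obner and Simkin \cite{GGS}, who apply it to cyclic groups.

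The new ingredient is a group of order $\exp(a(\log n)^d)$ with invariant lattices whose sections are all sparse. The group comes from a Grassmann code \cite{No}, and it preserves many rotated copies of the cubic lattice, much as the extraspecial group attached to the Barnes--Wall lattice does. It is constructed in Section~\ref{se:lattices}. In Section~\ref{se:bounds} we compare the sections of the lattice with those of the body and prove Theorems~\ref{th:schatten} and~\ref{th:operator}. Theorem~\ref{th:truncated} is proved in Section~\ref{se:euclid}. All logarithms are natural.

\section{Lattices with many sign symmetries}\label{se:lattices}

\subsection{A mean value theorem}

Let $\Omega$ be a finite set, and let $\R^n=\bigoplus_{\omega\in\Omega}E_\omega$ with $E_\omega=\R^{t_\omega}$ and $t_\omega\ge2$. For $x\in\R^n$ put $\supp x=\{\omega\mid x_\omega\ne0\}$. For $S\subseteq\Omega$ put $E_S=\bigoplus_{\omega\in S}E_\omega$.

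The following is a version over $\mathbb Q$ of the mean value formula with prescribed support in \cite{GGS}. We deduce it from Siegel's theorem \cite{Si}: for $t\ge2$, the expected number of nonzero points of a Haar random lattice of covolume one in a Borel set $A\subseteq\R^t$ is $\vol A$.

\begin{proposition}\label{pr:mean}
Let $L_0\subset\mathbb Q^n$ be a lattice of full rank. There is a random element $g\in\prod_\omega SL_{t_\omega}(\R)$ such that for every nonempty $S\subseteq\Omega$ and every Borel set $A\subseteq E_S$,
\[
\E\,\#\{x\in gL_0\cap A\mid\supp x=S\}=\frac{\vol A}{\covol(L_0\cap E_S)}.
\]
Here the volume and the covolume are taken in $E_S$.
\end{proposition}

\begin{proof}
After scaling, we may assume that $Q\Z^n\subseteq L_0\subseteq\Z^n$ for a positive integer $Q$.

First consider a single factor $\R^t$. Let $\Gamma(Q)\subseteq SL_t(\Z)$ be the principal congruence subgroup, and let $g$ be a measurably chosen representative of a Haar random point of $SL_t(\R)/\Gamma(Q)$. For a residue class $z\in\Z^t/Q\Z^t$, define a measure on $\R^t\setminus\{0\}$ by
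\[
\mu_z(A)=\E\,\#\{y\in z\setminus\{0\}\mid gy\in A\}.
\]
By Siegel's theorem, $\sum_z\mu_z$ is Lebesgue measure. Since $\Gamma(Q)$ preserves $z$, the measure $\mu_z$ is invariant under the transitive action of $SL_t(\R)$. Hence $\mu_z=\kappa_z\vol$, where $\sum_z\kappa_z=1$. For each fixed $g$, the set $gz$ has asymptotic density $Q^{-t}$ in large balls, so Fatou's lemma gives $\kappa_z\ge Q^{-t}$. There are $Q^t$ classes, and therefore $\kappa_z=Q^{-t}$ for all $z$.

Now choose the factors $g_\omega$ independently in this way, and let $k=\dim E_S$. The lattice $L_0\cap E_S$ consists of $Q^k/\covol(L_0\cap E_S)$ residue classes modulo $Q$. Within each class, the vectors with support $S$ form a product over $\omega\in S$ of sets of the form $z\setminus\{0\}$. By independence, each class contributes $Q^{-k}\vol A$.
\end{proof}

The group $\{\pm1\}^\Omega$ acts on $\R^n$ by changing the signs of the components, and this action commutes with $g$. So every sign symmetry of $L_0$ is also a symmetry of $gL_0$.

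\subsection{The group and its invariant lattices}\label{ss:group}

Fix integers $b\ge d\ge2$, and let $q>1$ be a power of $4$. Put
\[
V=\F_q^{\,b},\qquad \Omega=V^d,\qquad B=\#V=q^b,\qquad N=\#\Omega=B^d .
\]
Let $\Tr:\F_q\to\F_2$ be the trace, and define
\[
G=\bigl\{(-1)^{\Tr f}\ \big|\ f:V^d\to\F_q\text{ is an alternating $d$-linear form}\bigr\}\subseteq\{\pm1\}^\Omega.
\]
A nonzero form takes every value in $\F_q$, so its trace is not identically zero. It follows that
\begin{equation}\label{eq:order}
\#G=q^{\binom bd}.
\end{equation}

Let $\mathcal P=\mathbb P^{d-1}(\F_q)$ and $P=\#\mathcal P$. For $\lambda\in\mathcal P$, consider the subgroup
\[
W_\lambda=\{(\lambda_1v,\dots,\lambda_dv)\mid v\in V\}\subset\Omega,
\]
which has $B$ elements. For each coset $C=x_C+W_\lambda$ and each character $\chi:W_\lambda\to\{\pm1\}$, take the function equal to $B^{-1/2}\chi(x-x_C)$ on $C$ and to zero elsewhere. These functions form an orthonormal basis of $\R^\Omega$. Let $F_\lambda$ be the lattice that they generate. It is self-dual, and it lies in $\mathbb Q^\Omega$ because $B$ is a square.

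\begin{lemma}\label{le:invariant}
Each $F_\lambda$ is invariant under $G$.
\end{lemma}

\begin{proof}
Expand $f(v_1+\lambda_1v,\dots,v_d+\lambda_dv)$ by multilinearity. Since $f$ is alternating, every term containing $v$ twice vanishes, and the result is an affine function of $v$. Hence on each coset of $W_\lambda$, the function $(-1)^{\Tr f}$ is a character up to sign. Multiplication by it permutes the basis of $F_\lambda$ up to sign.
\end{proof}

A single $F_\lambda$ has dense sections, since it splits as a direct sum over the cosets of $W_\lambda$. On average over $\lambda$, however, every section is sparse. For $\emptyset\ne S\subsetneq\Omega$ put
\[
h(S)=\frac1{NP}\sum_{\lambda\in\mathcal P}\log\covol(F_\lambda\cap\R^S).
\]

\begin{lemma}\label{le:heights}
Let $\sigma=\#S/N$. Then
\begin{enumerate}
\item[(a)] $h(S)\ge\dfrac{\sigma}{2d}\log\dfrac1\sigma$,
\item[(b)] $h(S)\ge\dfrac\sigma2\log\dfrac1\sigma-\dfrac1{2q}$,
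\item[(c)] $h(S)=h(\Omega\setminus S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_S$ be the orthogonal projection onto $\R^S$. Since $F_\lambda$ is self-dual, $F_\lambda\cap\R^S$ is the dual lattice of $\pi_SF_\lambda$. We also have
\[
\covol(F_\lambda\cap\R^{\Omega\setminus S})\covol(\pi_SF_\lambda)=\covol F_\lambda=1 .
\]
These two facts give (c).

For a coset $C$ of $W_\lambda$, let $k_C=\#(S\cap C)$. The basis vectors supported on $C$ project to vectors of length $\sqrt{k_C/B}$ that span $\R^{S\cap C}$. Choose $k_C$ independent ones for each $C$. Hadamard's inequality then gives
\[
\covol(\pi_SF_\lambda)\le\prod_C(k_C/B)^{k_C/2}.
\]
Let $x$ and $\lambda$ be independent and uniform on $S$ and $\mathcal P$, and put $k_\lambda(x)=\#(S\cap(x+W_\lambda))$. Passing to dual lattices, we obtain
\begin{equation}\label{eq:hadamard}
h(S)\ge\frac\sigma2\bigl(\log B-\E_\lambda\E_x\log k_\lambda(x)\bigr).
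\end{equation}

To prove (a), let $\lambda^1,\dots,\lambda^d$ be a basis of $\F_q^d$. Then $\Omega=\bigoplus_iW_{\lambda^i}$, and we write $x=(x_1,\dots,x_d)$ accordingly. The quantity $\E_x\log k_{\lambda^i}(x)$ is the conditional Shannon entropy of $x_i$ given all the other components. Conditioning reduces entropy, so
\[
\sum_{i=1}^d\E_x\log k_{\lambda^i}(x)\le\sum_{i=1}^dH(x_i\mid x_1,\dots,x_{i-1})=\log\#S=d\log B-\log\frac1\sigma .
\]
Averaging over all ordered bases and substituting in \eqref{eq:hadamard} gives (a).

To prove (b), let $\Pi_\lambda$ be the operator on $\R^\Omega$ that averages over the cosets of $W_\lambda$, and let $\Pi=\E_\lambda\Pi_\lambda$. The characters of $\Omega$ are the functions
\[
(v_1,\dots,v_d)\mapsto(-1)^{\Tr\sum_i\xi_i\cdot v_i},\qquad \xi\in V^d .
\]
The operator $\Pi_\lambda$ fixes such a character if $\sum_i\lambda_i\xi_i=0$, and annihilates it otherwise. For $\xi\ne0$, the solutions $\lambda$ lie in a hyperplane, which contains at most a $1/q$ fraction of $\mathcal P$. Thus all eigenvalues of $\Pi$ on functions of mean zero lie in $[0,1/q]$, and
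\[
\E_\lambda\E_x k_\lambda(x)=\frac{B}{\#S}\langle\mathbf 1_S,\Pi\mathbf 1_S\rangle\le B\Bigl(\sigma+\frac1q\Bigr).
\]
By Jensen's inequality and \eqref{eq:hadamard},
\[
h(S)\ge\frac\sigma2\log\frac1\sigma-\frac\sigma2\log\Bigl(1+\frac1{q\sigma}\Bigr)\ge\frac\sigma2\log\frac1\sigma-\frac1{2q}.\qedhere
\]
\end{proof}

\section{Lower bounds on lattice packing density}\label{se:bounds}

\subsection{A criterion in terms of sections}

Let $K\subset M_m(\K)$ be a convex body invariant under permutations and sign changes of the columns. Let $v_j$ be the $\beta mj$-dimensional volume of the set of matrices in $K$ supported on the first $j$ columns. From now on we write
\[
\alpha=\frac jm,\qquad \varphi(j)=\frac1n\bigl(\log v_j-\alpha\log v_m\bigr).
\]
The function $\varphi$ does not change when $K$ is dilated. For the Euclidean ball, Stirling's formula gives
\begin{equation}\label{eq:euclid}
\varphi(j)=\frac\alpha2\log\frac1\alpha+O\Bigl(\frac{\log n}n\Bigr).
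\end{equation}
The next proposition applies to bodies whose sections are smaller than this.

\begin{proposition}\label{pr:criterion}
Let $d\ge2$, and let $K_m\subset M_m(\K)$ be bodies as above. Suppose that there are constants $0\le\gamma<\frac1{2d}$ and $C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For all large $m$ and $1\le j<m$, we have $\varphi(j)\le\gamma\alpha\log\frac1\alpha+C\alpha$.
\item[(ii)] For all large $m$ and $1\le j<m$, we have $\varphi(j)\le C(1-\alpha)$.
\item[(iii)] For every $\delta\in(0,\frac12)$ there is $\eta>0$ such that for all large $m$ and $\delta\le\alpha\le1-\delta$, we have $\varphi(j)\le\frac\alpha2\log\frac1\alpha-\eta$.
\end{enumerate}
Then there is $a>0$ such that $c(K_m)\ge\exp(a(\log n)^d)$ for all large $m$.
\end{proposition}

\begin{proof}
\emph{Parameters.} Choose $\delta\in(0,\frac12)$ so that
\begin{equation}\label{eq:delta}
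\Bigl(\frac1{2d}-\gamma\Bigr)\log\frac1\delta\ge2(C+2).
\end{equation}
Let $\eta$ be given by (iii) for $\delta/2$. Fix a power $q>1$ of $4$ with $q\ge1/\eta$. Let $b$ be the largest integer with $N=q^{bd}\le\sqrt m$, and use the notation of Section~\ref{ss:group}. Then $b\sim\log m/(2d\log q)$ as $m\to\infty$, while $P$ is constant. By \eqref{eq:order}, it suffices to prove that $c(K_m)\ge\frac12\#G$ for large $m$.

\emph{The lattice.} Split the $m$ columns into $N$ groups indexed by $\Omega$, each of size $u=\lfloor m/N\rfloor$ or $u+1$. Let $E_\omega$ be the space of matrices supported on the group $\omega$. Its real dimension $t_\omega$ is at least $\beta mu$. Put $r=\lfloor\beta mu/P\rfloor$ and select $rP$ real coordinates in each $E_\omega$. This identifies $M_m(\K)$ isometrically with
\[
(\R^\Omega)^{rP}\oplus\bigoplus_{\omega\in\Omega}\R^{t_\omega-rP}.
\]
In this space, define
\[
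L_0=\bigoplus_{\lambda\in\mathcal P}F_\lambda^{\oplus r}\ \oplus\ \bigoplus_{\omega\in\Omega}\Z^{t_\omega-rP}.
\]
This is a rational lattice of covolume one, and it is $G$-invariant by Lemma~\ref{le:invariant}. For $\emptyset\ne S\subsetneq\Omega$ we have
\[
\log\covol(L_0\cap E_S)=\theta n\,h(S),\qquad\text{where }\theta=\frac{rPN}{n}=1-o(1).
\]
Let $L=gL_0$ be the random lattice of Proposition~\ref{pr:mean}. Dilate $K_m$ to a body $K$ of volume $M=\frac12\#G\ge1$.

\emph{Vectors of full support.} The expected number of points of $L\cap K$ with support $\Omega$ is $M$. The group $G$ acts freely on these points, so their number is a multiple of $\#G$. Hence with probability at least $\frac12$ there are none.

\emph{Vectors of proper support.} Let $\emptyset\ne S\subsetneq\Omega$, put $\sigma=\#S/N$, and let $j$ be the number of columns in the groups belonging to $S$. Both $\alpha/\sigma$ and $(1-\alpha)/(1-\sigma)$ lie between $u/(u+1)$ and $(u+1)/u$, so they are $1+o(1)$ uniformly in $S$. The section $K\cap E_S$ has volume $M^\alpha e^{n\varphi(j)}$. By Proposition~\ref{pr:mean}, the expected number of points of $L\cap K$ with support $S$ is at most
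\[
M\exp\bigl(n(\varphi(j)-\theta h(S))\bigr).
\]
We estimate the exponent in three ranges, for large $m$.

If $\sigma\le\delta$, then (i), Lemma~\ref{le:heights}(a) and \eqref{eq:delta} give
\[
\varphi(j)-\theta h(S)\le-\frac12\Bigl(\frac1{2d}-\gamma\Bigr)\sigma\log\frac1\sigma+(C+1)\sigma\le-\sigma .
\]
If $\sigma\ge1-\delta$, then (ii), parts (a) and (c) of Lemma~\ref{le:heights}, and \eqref{eq:delta} give
\[
\varphi(j)-\theta h(S)\le(C+1)(1-\sigma)-\frac{1-\sigma}{4d}\log\frac1\delta\le-(1-\sigma).
\]
If $\delta<\sigma<1-\delta$, then $\delta/2\le\alpha\le1-\delta/2$. In this case (iii) and Lemma~\ref{le:heights}(b) give
\[
\varphi(j)-\theta h(S)\le-\eta+\frac1{2q}+o(1)\le-\frac\eta3 .
\]

In every case $\varphi(j)-\theta h(S)\le-1/N$. There are fewer than $2^N$ sets $S$, and $M\le2^N$. So the expected number of nonzero points of $L\cap K$ with proper support is at most
\[
4^Ne^{-n/N}\le4^{\sqrt m}e^{-m^{3/2}}=o(1).
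\]
With positive probability, therefore, $L\cap K=\{0\}$. Since $\covol L=1$, we conclude that $c(K_m)\ge M$.
\end{proof}

\subsection{Sections of Schatten balls}

Fix $4<p<\infty$ and take $K_m=B_p^m$, so that $v_j$ is the volume of the unit ball of $\|\cdot\|_p$ on $m\times j$ matrices. Put $w_m=(\vol B_p^m)^{1/(\beta m^2)}$. We use the following theorem of Saint Raymond \cite{SR}, valid over both $\R$ and $\mathbb C$:
\begin{equation}\label{eq:SR}
\lim_{m\to\infty}m^{\frac12+\frac1p}\,w_m\quad\text{exists and lies in }(0,\infty).
\end{equation}
The next three lemmas verify the hypotheses of Proposition~\ref{pr:criterion}. The constants in them may depend on $p$.

\begin{lemma}\label{le:thin}
We have $\varphi(j)\le\frac\alpha p\log\frac1\alpha+C\alpha$.
\end{lemma}

\begin{proof}
An $m\times j$ matrix satisfies $\|X\|_2\le j^{1/2-1/p}\|X\|_p$, and the Euclidean unit ball in $\R^k$ has volume at most $(2\pi e/k)^{k/2}$. Therefore
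\[
v_j^{1/(\alpha n)}\le\sqrt{2\pi e}\;m^{-1/2}j^{-1/p}.
\]
Since $\varphi(j)=\alpha\log\bigl(v_j^{1/(\alpha n)}/w_m\bigr)$, the claim follows from \eqref{eq:SR}.
\end{proof}

For the second lemma we add one column at a time, as in Hua's computation of the volumes of the classical domains \cite{Hu}. Put
\[
\rho_i=\int_{y\in\K^m,\ |y|<1}(1-|y|^2)^{\beta(i-1)/2}\,dy .
\]

\begin{lemma}\label{le:thick}
We have $\varphi(j)\le C(1-\alpha)$.
\end{lemma}

\begin{proof}
Let $1\le i<m$ and $R=m^{-1/p}$. Given an $m\times i$ matrix $X$ and a column vector $y$ with $|y|<1$, form the $m\times(i+1)$ matrix
\[
\begin{bmatrix}(I-yy^*)^{1/2}X& Ry\end{bmatrix}
=\begin{bmatrix}(I-yy^*)^{1/2}& y\end{bmatrix}\begin{bmatrix}X&0\\0&R\end{bmatrix}.
\]
The first factor on the right has orthonormal rows. So the $p$-th power of the Schatten norm of the product is at most $\|X\|_p^p+1/m$. This map on pairs $(X,y)$ is injective, with Jacobian $R^{\beta m}(1-|y|^2)^{\beta i/2}$. Restricting it to $\|X\|_p^p\le1-1/m$, we get
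\[
v_{i+1}\ge\Bigl(1-\frac1m\Bigr)^{\beta mi/p}R^{\beta m}\rho_{i+1}v_i\ge(em)^{-\beta m/p}\rho_{i+1}v_i .
\]
Integrating only over $|y|\le\frac12$ shows that $\rho_{i+1}\ge(a_0/\sqrt m)^{\beta m}$ for an absolute constant $a_0>0$. By \eqref{eq:SR}, it follows that $v_{i+1}/v_i\ge(e^{-C}w_m)^{\beta m}$. Multiplying these inequalities for $j\le i<m$ gives
\[
\frac{v_m}{v_j}\ge e^{-C(1-\alpha)n}v_m^{1-\alpha},
\]
which is the claim.
\end{proof}

\begin{lemma}\label{le:middle}
Fix $\delta\in(0,\frac12)$. Uniformly for $\delta\le\alpha\le1-\delta$, we have
\[
\varphi(j)\le\frac\alpha2\log\frac1\alpha+\frac\alpha p\log\bigl(1-(1-\alpha)^2\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Let $X$ be uniform on the unit ball of $m\times j$ matrices, and let $Y$ be the square matrix formed by its first $j$ rows. Write $H$ for differential entropy. The rows of $X$ are exchangeable, so the entropy of the $i$-th row given the earlier ones is nonincreasing in $i$. By the chain rule,
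\begin{equation}\label{eq:han}
\log v_j=H(X)\le\frac mjH(Y).
\end{equation}

Next we bound the norm of $Y$. The law of $X$ is invariant under left multiplication by isometries of $\K^m$. Hence in the polar decomposition $X=UA$, the $m\times j$ isometry $U$ is Haar distributed and independent of $A=(X^*X)^{1/2}$. Let $U_0$ consist of the first $j$ rows of $U$, and put $T=U_0^*U_0$. Then $0\le T\le I$ and $Y^*Y=ATA$.

The Araki--Lieb--Thirring inequality \cite{Ar} states that $\tr(ATA)^s\le\tr(A^sT^sA^s)$ for positive semidefinite $A,T$ and $s\ge1$. Taking $s=p/2\ge2$, we obtain
\[
\|Y\|_p^p\le\tr(A^pT^{p/2})\le\tr(A^pT^2).
\]
The law of $U$ is also right invariant, so $\E\,T^2=\kappa I$ for a scalar $\kappa$. As $\tr A^p\le1$, it follows that $\E\|Y\|_p^p\le\kappa$.

To estimate $\kappa$, consider the random projection $Z=UU^*$. We have $\tr T^2=\sum_{i,l\le j}|Z_{il}|^2$. The entry $Z_{11}$ has the beta distribution with parameters $\beta j/2$ and $\beta(m-j)/2$, so its mean is $\alpha$ and its variance is $O(1/m)$. The identity $\sum_l|Z_{1l}|^2=Z_{11}$ then gives $\E|Z_{12}|^2\le(\alpha-\alpha^2)/(m-1)$. Thus
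\begin{equation}\label{eq:kappa}
\kappa=\E Z_{11}^2+(j-1)\E|Z_{12}|^2\le\alpha^2(2-\alpha)+O(1/m).
\end{equation}

Put $k=\beta j^2$ and $\tau=\kappa^{1/p}$, so that $\E\|Y\|_p\le\tau$. The function $\exp(-k\|y\|_p/\tau)$ on $M_j(\K)$ has integral $k!\,(\tau w_j/k)^k$. Nonnegativity of relative entropy therefore gives
\[
H(Y)\le k+\log\bigl(k!\,(\tau w_j/k)^k\bigr)=k\Bigl(\log w_j+\frac1p\log\kappa+o(1)\Bigr).
\]
Combining this with \eqref{eq:han}, \eqref{eq:SR} and \eqref{eq:kappa}, we find
\[
\varphi(j)\le\alpha\Bigl(\log\frac{w_j}{w_m}+\frac1p\log\kappa\Bigr)+o(1)
\le\alpha\Bigl(\frac12+\frac1p\Bigr)\log\frac1\alpha+\frac\alpha p\log\bigl(\alpha^2(2-\alpha)\bigr)+o(1).
\]
This is the claim, since $\alpha(2-\alpha)=1-(1-\alpha)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:schatten}]
Lemma~\ref{le:thin} gives hypothesis (i) of Proposition~\ref{pr:criterion} with $\gamma=1/p<1/(2d)$. Lemma~\ref{le:thick} gives (ii). Lemma~\ref{le:middle} gives (iii) with $\eta=\delta^3/(2p)$.
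\end{proof}

\subsection{The operator norm}

For $p=\infty$ we can use all $2^m$ sign changes. Every lattice between a direct sum of column lattices and its double is invariant under them. We choose such a lattice by the usual device of passing to a random sublattice.

\begin{proof}[Proof of Theorem~\ref{th:operator}]
Let $K=B_\infty^m$ and $t=\beta m$, with $m\ge3$. For $|y|<1$, the matrix $[X\ y]$ has operator norm at most $1$ exactly when $XX^*\le I-yy^*$. Equivalently, $X=(I-yy^*)^{1/2}X'$ with $\|X'\|_\infty\le1$. This gives Hua's formula $v_j=\rho_1\rho_2\cdots\rho_j$.

We need two estimates on the $\rho_i$. First,
\begin{equation}\label{eq:rho1}
\rho_m\ge\int_{|y|<1}(1-|y|^2)^{t/2}dy=\rho_1\frac{\Gamma(t/2+1)^2}{\Gamma(t+1)}\ge2^{-t}\rho_1 .
\end{equation}
Second, let $i<m$, and consider the probability density proportional to $(1-|y|^2)^{\beta(i-1)/2}$ on the unit ball. Under it, $1-|y|^2$ has mean $\nu/(\nu+t/2)$, where $\nu=\beta(i-1)/2+1\le t/2$. Since $\beta/2\le1$, Jensen's inequality gives
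\begin{equation}\label{eq:rho2}
\rho_{i+1}/\rho_i\le2^{-\beta/2}\le2^{-1/2}.
\end{equation}

Put $D=4m2^{-t}\rho_1$. Let $\Lambda_1,\dots,\Lambda_m$ be independent Haar random lattices of covolume $D$ in $\K^m=\R^t$. Let $\Lambda$ be the lattice of matrices whose $i$-th column lies in $\Lambda_i$ for each $i$.

The unit ball of $\K^m$ has volume $\rho_1$. By Siegel's theorem, the probability that some $2\Lambda_i$ has a nonzero point in that ball is at most $m\rho_1/(2^tD)=\frac14$. Outside this event we have $2\Lambda\cap K=\{0\}$, because the operator norm of a matrix is at least the length of each column.

Let $J$ be the number of $\{\pm1\}^m$-orbits of nonzero points in $\Lambda\cap K$. A matrix with $j$ nonzero columns has an orbit of size $2^j$. By Siegel's theorem and independence,
\[
\E J=\sum_{j=1}^m\binom mj\frac{v_j}{(2D)^j}=\frac{v_m}{(2D)^m}\,\Sigma,
\qquad\text{where }\Sigma=\sum_{i=0}^{m-1}\binom mi\frac{(2D)^i}{\rho_m\rho_{m-1}\cdots\rho_{m-i+1}} .
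\]
The term $j=1$ shows that $\E J\ge2^{t-3}\ge1$. By \eqref{eq:rho1} and \eqref{eq:rho2},
\[
\Sigma\le\sum_{i\ge0}(8m^2)^i\,2^{-i(i-1)/4}=\exp\bigl(O(\log^2m)\bigr).
\]

By Markov's inequality, we can fix $\Lambda$ with $2\Lambda\cap K=\{0\}$ and $J\le2\E J$. Changing the sign of a column does not change the class of a matrix modulo $2\Lambda$. So the nonzero points of $\Lambda\cap K$ occupy at most $J$ classes of $\Lambda/2\Lambda$, and none of these classes is zero.

Choose an integer $s$ with $2\E J<2^s\le4\E J$. A uniformly random linear map $\Lambda/2\Lambda\to\F_2^s$ vanishes on a given nonzero class with probability $2^{-s}$. Hence some such map vanishes on none of the occupied classes. Its kernel $L\subseteq\Lambda$ satisfies $L\cap K=\{0\}$ and $\covol L\le4D^m\E J$. Therefore
\[
c(K)\ge\frac{v_m}{4D^m\E J}=\frac{2^m}{4\Sigma}=2^{\,m-O(\log^2m)}.\qedhere
\]
\end{proof}

\section{Comparison with the Euclidean ball}\label{se:euclid}

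We use two standard facts about Gaussian matrices \cite{BS}, stated here after dividing by the Euclidean norm. Let $\Theta$ be uniform on the Euclidean unit sphere of $m\times j$ matrices, and let $m\to\infty$.
\begin{itemize}
\item If $j=m$, then $\sqrt m\,\|\Theta\|_\infty\to2$ in probability.
\item If $j/m\to\alpha_0\in(0,1)$, then the empirical distribution of the $j$ singular values of $\sqrt m\,\Theta$ converges in probability (Marchenko--Pastur). The limit depends continuously on $\alpha_0$, and its support has right endpoint $1+\alpha_0^{-1/2}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:truncated}]
By the first fact, we can choose $\varepsilon_m\in(0,1]$ tending to zero so slowly that $\vol T_m=(1-o(1))\vol B_2^m$. We verify the hypotheses of Proposition~\ref{pr:criterion} with $\gamma=0$. The proposition then applies for every $d$, which proves the theorem.

A matrix in $T_m$ supported on $j$ columns has $\|X\|_2\le3\sqrt\alpha$, so $v_j^{1/(\alpha n)}\le3\sqrt{2\pi e/n}$. Since $v_m^{1/n}\sim\sqrt{2\pi e/n}$, hypothesis (i) follows.

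Put $k=\alpha n$, and let $\zeta_j\le1$ be the ratio of $v_j$ to the volume of the Euclidean unit ball in $\R^k$. By \eqref{eq:euclid},
\begin{equation}\label{eq:trunc}
\varphi(j)=\frac\alpha2\log\frac1\alpha+\frac{\log\zeta_j}n+O\Bigl(\frac{\log n}n\Bigr).
\end{equation}
This gives (ii), because $\alpha\log\frac1\alpha\le1-\alpha$ and $1-\alpha\ge1/m$.

For (iii), let $\delta\le\alpha\le1-\delta$, so that $1+\alpha^{-1/2}\ge2+\delta/2$. Let $\mathcal A$ be the set of points of the unit sphere of $m\times j$ matrices whose operator norm is at most $(2+\delta/4)/\sqrt m$. By the second fact and compactness, there is $a_1=a_1(\delta)>0$ with the following property for large $m$: with probability at least $\frac12$, the matrix $\Theta$ has at least $a_1m$ singular values above $(2+3\delta/8)/\sqrt m$.

The ordered vector of singular values is a $1$-Lipschitz function of the matrix in the Euclidean norm. So any such $\Theta$ is at distance at least $\delta\sqrt{a_1}/8$ from $\mathcal A$. By concentration of measure on the sphere \cite{Le}, $\mathcal A$ has measure at most $e^{-a_2k}$ for some $a_2=a_2(\delta)>0$. Integration in polar coordinates now gives
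\[
\zeta_j=\E\min\Bigl(1,\frac{2+\varepsilon_m}{\sqrt m\,\|\Theta\|_\infty}\Bigr)^k
\le e^{-a_2k}+\Bigl(\frac{2+\varepsilon_m}{2+\delta/4}\Bigr)^k\le e^{-a_3n}
\]
for some $a_3=a_3(\delta)>0$ and all large $m$. Together with \eqref{eq:trunc}, this proves (iii).
\end{proof}

Thus there are lattices of covolume one for which a Euclidean ball of superpolynomial volume contains no nonzero lattice point of typical operator norm. The points of large operator norm are the only obstacle to a sphere packing of the corresponding density.

\begin{remark}\label{re:limit}
For our lattices, this obstacle does not come from a loss in the estimates. Let $V'\subsetneq V$ be a subspace and let $S=(V')^d$. Each coset of $W_\lambda$ that meets $S$ does so in a coset of a subgroup of order $\#V'$. The projections of the basis vectors of $F_\lambda$ to $\R^S$ are then orthogonal or equal up to sign, so equality holds in Lemma~\ref{le:heights}(a). These sections have coefficient $\frac1{2d}$, whereas \eqref{eq:euclid} requires $\frac12$. For the Schatten ball, Lemma~\ref{le:thin} asks only for a coefficient larger than $\frac1p$, which explains the condition $p>2d$. We leave open whether $c(B_p^m)$ is superpolynomial for $2\le p\le4$.
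\end{remark}

\begin{thebibliography}{99}

\bibitem{Hl} E. Hlawka, Zur Geometrie der Zahlen, \emph{Math. Z.} 49 (1943), 285--312.

\bibitem{Sch} W. M. Schmidt, On the Minkowski--Hlawka theorem, \emph{Illinois J. Math.} 7 (1963), 18--23.

\bibitem{V} A. Venkatesh, A note on sphere packings in high dimension, \emph{Int. Math. Res. Not.} (2013), 1628--1642.

\bibitem{G} N. P. Gargava, Lattice packings through division algebras, \emph{Math. Z.} 303 (2023).

\bibitem{Kl} B. Klartag, Lattice packing of spheres in high dimensions using a stochastically evolving ellipsoid, \emph{Invent. Math.} (2026), arXiv:2504.05042.

\bibitem{AGZ} E. B. Abuya, N. Gargava and Y. Zhao, Stochastically evolving ellipsoids with symmetries, arXiv:2606.05105.

\bibitem{GGS} N. Gargava, M. Gr\"obner and M. Simkin, A cyclotomic gluing construction for lattice sphere packings, arXiv:2610.12619.

\bibitem{RS} J. A. Rush and N. J. A. Sloane, An improvement to the Minkowski--Hlawka bound for packing superballs, \emph{Mathematika} 34 (1987), 8--18.

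\bibitem{EOR} N. D. Elkies, A. M. Odlyzko and J. A. Rush, On the packing densities of superballs and other bodies, \emph{Invent. Math.} 105 (1991), 613--639.

\bibitem{No} D. Yu. Nogin, Codes associated to Grassmannians, in \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, 1996, 145--154.

\bibitem{Si} C. L. Siegel, A mean value theorem in geometry of numbers, \emph{Ann. of Math.} 46 (1945), 340--347.

\bibitem{SR} J. Saint Raymond, Le volume des id\'eaux d'op\'erateurs classiques, \emph{Studia Math.} 80 (1984), 63--75.

\bibitem{Hu} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

\bibitem{Ar} H. Araki, On an inequality of Lieb and Thirring, \emph{Lett. Math. Phys.} 19 (1990), 167--170.

\bibitem{BS} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

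\bibitem{Le} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\end{thebibliography}

\end{document}
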